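\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ul}{\underline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Time Delay and Invasion in Shifting Habitats]{When Does Time Delay Slow Down Invasion in a Shifting Habitat? A Dichotomy Between Local and Nonlocal Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


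\begin{abstract}
We study a population with maturation delay $\tau$ and dispersal operator $Du_{xx}+d(J*u-u)$ in a habitat moving at speed $c$. We prove that a longer delay, or a faster shift, is harmful in every habitat if and only if $d=0$. For local diffusion, every bounded habitat has a single critical shifting speed, which decreases with the delay. If the habitat has favorable limits at infinity, both spreading speeds decrease strictly with the delay unless they are locked. Neither the habitat nor the birth function needs to be monotone. The proof rests on a new inequality: for every compactly supported weight $R$, the spectral radius of the kernel $e^{-|x-y-s|}R(y)$ decreases strictly in $s>0$. For nonlocal diffusion all these conclusions fail, whatever the kernel $J$. Delay can rescue a population from extinction and can raise its spreading speed by an arbitrary factor. Every finite pattern of survival and extinction in $\tau>0$ occurs, and for each $\tau>0$ there are habitats without a critical speed.

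Keywords: shifting habitat, time delay, critical speed, spreading speed, nonlocal diffusion

\textbf{AMS Subject Classification (2020)}: 35K57, 35R10, 45C05, 92D25.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec:Int}

The adults of a population with a maturation period, living in a habitat displaced by climate change, can be described by
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\mathcal{A}u-\mu u+\mu f(x-ct,u(t-\tau,x)), & (t,x)\in(0,\infty)\times\R,\\
u(t,x)=\phi(t,x), & (t,x)\in[-\tau,0]\times\R.
\end{cases}
\end{equation}
Here $\mu>0$ is the death rate, $\tau\ge0$ is the delay, and $c\in\R$ is the speed of the habitat. Adults move according to
\[
\mathcal{A}u=Du_{xx}+d\,(J*u-u),\qquad D,d\ge0,\quad D+d>0,
\]
so that $d=0$ gives local diffusion and $D=0$ gives nonlocal diffusion. We call $R(z)=\partial_uf(z,0)$ the \emph{habitat}. The main example is Nicholson's birth function $f(z,u)=R(z)ue^{-u}$ \cite{GBN}.

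Two questions are basic for such a model.
\begin{itemize}
\item[(Q1)] Is there a critical speed below which the population keeps pace with its habitat, and above which it does not?
\item[(Q2)] Does a longer maturation delay always slow the population down?
\end{itemize}

Question (Q1) goes back to Potapov and Lewis \cite{PL} and Berestycki et al.\ \cite{BDNZ}. For local diffusion without delay the answer is yes: an exponential change of unknown removes the drift in the moving frame and lowers the principal eigenvalue by $c^2/(4D)$. The same device gives a critical speed for the integrodifference model of Zhou and Kot \cite{ZK} when its kernel is Gaussian \cite{BL,LMS}. For nonlocal diffusion without delay, persistence criteria were established in \cite{Cov,DSZ}. Delayed models without translation invariance were treated by dynamical systems methods in \cite{YZ20,YZ23}.

In a homogeneous environment the answer to (Q2) is classical and affirmative \cite{Sch}. In a shifting habitat a front may instead be locked to the habitat, or be nonlocally pulled by a region far ahead of it \cite{HS,GL}; see the survey \cite{LWY}. Lam and Yu \cite{LY} computed spreading speeds for delayed equations in weakly monotone habitats. Without delay, Giletti, Girardin and Matano \cite{GGM} and Lam, Nadin and Yu \cite{LNY} treated non-monotone habitats, in which the speed also depends on a principal eigenvalue of the whole profile. Most recently, Jiang, Lam, Li and Tao \cite{JLLT} classified the spreading speeds of \eqref{eq:main} for \emph{monotone} habitats. They deduced from their formulas that delay lowers the speeds except in a locking window, and they found the same behavior for local and for nonlocal diffusion. Table \ref{tab} summarizes these results.

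\begin{table}[ht]
\centering
\caption{The closest earlier results and this paper.}\label{tab}
\small
\begin{tabular}{lllll}
\toprule
Reference & Diffusion & Delay & Habitat & Conclusion\\
\midrule
\cite{BDNZ} & local & no & moving patch & critical speed\\
\cite{GGM,LNY} & local & no & non-monotone & speed formula\\
\cite{LY} & local & yes & weakly monotone & speed formula\\
\cite{JLLT} & local, nonlocal & yes & monotone & speed formula, (Q2) holds\\
\midrule
This paper & $d=0$ & yes & non-monotone & (Q1) and (Q2) hold\\
This paper & $d>0$ & yes & non-monotone & (Q1) and (Q2) fail\\
\bottomrule
\end{tabular}
\end{table}

For a monotone habitat the speeds depend on $R$ only through $R(\pm\infty)$, and (Q2) is a question about explicit functions. For a general habitat the situation is different. An immature individual stays at rest while the habitat moves by $c\tau$, so in the moving frame the delay acts as a translation. No exponential change of unknown removes this translation, and the eigenvalue problem is not self-adjoint. Moreover, the translation can carry offspring from one favorable patch exactly onto another. The issue is whether this resonance can outweigh the cost of waiting.

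We answer (Q1) and (Q2) for every operator $\mathcal A$. The answer depends on the type of dispersal.
\begin{itemize}
\item \textbf{Local diffusion: the resonance never wins.} Every bounded habitat has a single critical speed, and it decreases with the delay (Theorem \ref{thm:critical}). In every habitat with favorable limits, the spreading speeds decrease strictly with the delay outside one locking interval (Theorem \ref{thm:speed}). Both facts come from a monotonicity theorem for the shifted Laplace kernel (Theorem \ref{thm:laplace}). That theorem also gives a unique critical speed in the Zhou--Kot model with Laplace kernel, for every bounded niche.

\item \textbf{Nonlocal diffusion: the resonance can always win.} For every kernel $J$, delay can turn extinction into survival and can multiply the spreading speed by any factor. Survival and extinction can alternate any number of times as $\tau$ or $c$ increases (Theorem \ref{thm:nonlocal}). An arbitrarily small jump rate added to local diffusion already destroys both monotonicity properties (Theorem \ref{thm:mixed}).
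\end{itemize}
Thus the agreement between local and nonlocal diffusion found in \cite{JLLT} is special to the class of habitats considered there.

\textbf{Outline of the paper:} Section \ref{Sec:Pre} states the assumptions and the results. Section \ref{Sec:R} relates the dynamics to a reproduction number. Section \ref{Sec:Lap} proves the theorem on the Laplace kernel and the existence of the critical speed. Section \ref{Sec:tau} treats the spreading speeds for local diffusion. Section \ref{Sec:Non} constructs the resonant habitats for nonlocal diffusion.

\section{Preliminary}\label{Sec:Pre}

The following hypotheses are in force throughout.
\begin{itemize}
\item[(J)] $J\in C(\R)$ is nonnegative, even and compactly supported, with $\int_\R J=1$.
\item[(F)] $f:\R\times[0,\infty)\to[0,\infty)$ is bounded, continuous, and Lipschitz in $u$ uniformly in $z$. The function $R=\partial_uf(\cdot,0)$ is continuous, $R\not\equiv0$, and $f(z,u)\le R(z)u$. For all $M>0$ and $\eta\in(0,1)$ there is $\delta>0$ such that
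\[
f(z,u)\ge(1-\eta)R(z)\min\{u,\delta\}\qquad\text{for } z\in\R,\ 0\le u\le M.
\]
\item[(IC)] $\phi$ is continuous, nonnegative and compactly supported, with $\phi(0,\cdot)\not\equiv0$.
\end{itemize}
For instance, (F) holds for $R(z)ue^{-u}$ and for $R(z)u/(1+u)$ whenever $R\ge0$ is bounded, continuous and nontrivial.

The semigroup $P_a=e^{a\mathcal A}$ is convolution with a probability measure $p_a$, and
\[
\int_\R e^{\zeta y}p_a(\mathrm dy)=e^{a\cM(\zeta)},\qquad \cM(\zeta)=D\zeta^2+d\Big(\int_\R J(y)e^{\zeta y}\dd y-1\Big).
\]
Problem \eqref{eq:main} has a unique bounded nonnegative solution. For $t\ge t_0\ge0$ it satisfies
\begin{equation}\label{eq:duhamel}
u(t)=e^{-\mu(t-t_0)}P_{t-t_0}u(t_0)+\mu\int_0^{t-t_0}e^{-\mu a}P_a\big[f(\cdot-c(t-a),u(t-a-\tau,\cdot))\big]\dd a.
\end{equation}
We say that the population \emph{keeps pace} if $\liminf_{t\to\infty}\inf_{|z|\le n}u(t,ct+z)>0$ for every $n$. It \emph{goes extinct} if $\sup_xu(t,x)\to0$. Positive numbers $c_r$ and $c_l$ are its \emph{spreading speeds} if, for every small $\eta>0$,
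\[
\lim_{t\to\infty}\ \sup_{x/t\notin(-c_l-\eta,\,c_r+\eta)}u(t,x)=0,\qquad
\liminf_{t\to\infty}\ \inf_{x/t\in[-c_l+\eta,\,c_r-\eta]}u(t,x)>0 .
\]

We next introduce a reproduction number in the sense of \cite{DHM}. Define $k=k_{c,\tau,\lambda}$ by
\begin{equation}\label{eq:k}
\int_\R k(z)g(z)\dd z=\mu\int_0^\infty e^{-\mu a-\lambda(a+\tau)}\int_\R g\big(y-c(a+\tau)\big)\,p_a(\mathrm dy)\dd a
\end{equation}
for all $g\ge0$. For $\lambda=0$ this is the law of the displacement over one generation, seen from the moving frame. We always take $\lambda>-\mu$, except that for $d=0$ we allow $\lambda>-\mu-c^2/(4D)$. When $D=0$ we require $c\ne0$. Then $k$ is a positive, locally bounded function, and
\begin{equation}\label{eq:khat}
\hat k(\zeta):=\int_\R k(z)e^{\zeta z}\dd z=\frac{\mu e^{-\tau(\lambda+c\zeta)}}{\mu+\lambda+c\zeta-\cM(\zeta)}
\qquad\text{if }\ \mu+\lambda+c\operatorname{Re}\zeta>\cM(\operatorname{Re}\zeta).
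\end{equation}
For all other real $\zeta$ we have $\hat k(\zeta)=\infty$. Given a bounded continuous $S\ge0$, put
\[
K_S\psi(z)=\int_\R k(z-y)S(y)\psi(y)\dd y .
\]
For a compact interval $I$, let $K_{S,I}$ be the operator on $C(I)$ obtained by integrating over $I$ only. We set
\[
\cR_S(c,\tau,\lambda)=\sup_I\ \operatorname{spr}K_{S,I},\qquad \cR_S(c,\tau)=\cR_S(c,\tau,0),\qquad \cR=\cR_R,
\]
where $\operatorname{spr}$ denotes the spectral radius.

Our first theorem answers (Q1) for local diffusion.

\begin{theorem}\label{thm:critical}
Let $d=0$. For each $\tau\ge0$ there is $\hat c(\tau)\in[0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] If $|c|<\hat c(\tau)$, the population keeps pace.
\item[(ii)] If $|c|>\hat c(\tau)$, then $u(t,ct+z)\to0$ locally uniformly in $z$. If in addition $\limsup_{|z|\to\infty}R(z)<1$, the population goes extinct.
\item[(iii)] Either $\hat c\equiv0$, or $\hat c$ is positive, continuous and strictly decreasing, and $\tau\hat c(\tau)$ is strictly increasing.
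\end{itemize}
\end{theorem}

Suppose now that $d=0$ and that the limits $R_\pm=R(\pm\infty)$ exist and exceed $1$. Let $\bH_\pm(p)$ be the unique root $h$ of
\begin{equation}\label{eq:H}
h=Dp^2-\mu+\mu R_\pm e^{-\tau h}.
\end{equation}
The functions $\bH_\pm$ are positive, even, smooth, strictly convex and superlinear, and they decrease strictly in $\tau$; see \cite[Sections 4 and 5]{JLLT}. The quotient $\bH_\pm(p)/p$ decreases on an interval $(0,\nu_\pm^*]$ and increases afterwards. We denote its minimum by $c_\pm^*$. The Lagrangian $\bL_\pm(w)=\max_p\,[pw-\bH_\pm(p)]$ is negative exactly when $|w|<c_\pm^*$.

\begin{theorem}\label{thm:speed}
Let $d=0$, and assume that $R_\pm$ exist and exceed $1$. Then $\cR(c,\tau,\lambda)=1$ has a unique root $\lambda=\Lambda$, the spreading speeds exist, and
\begin{equation}\label{eq:formula}
c_r=\begin{cases}
c_+^* & \text{if } c\le c_+^*,\\[2pt]
\min\Big\{c,\ \displaystyle\inf_{p>0}\frac{\max\{\bH_-(p),\,cp+\Lambda\}}{p}\Big\} & \text{if } c>c_+^*.
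\end{cases}
\end{equation}
The speed $c_l$ is obtained by replacing $c$ and $R(z)$ with $-c$ and $R(-z)$. Moreover, for $0\le\tau<\tau'$,
\begin{equation}\label{eq:mono}
c_r(\tau')\le c_r(\tau)\qquad\text{and}\qquad c_l(\tau')\le c_l(\tau).
\end{equation}
The first inequality is strict unless both sides equal $c$. The second is strict unless both sides equal $-c$.
\end{theorem}

Formula \eqref{eq:formula} is the delayed counterpart of the formula in \cite{GGM,LNY}, with $\Lambda$ in the role of the flux limiter. It serves here as a tool. The point of the theorem is \eqref{eq:mono}, whose source is the following inequality.

\begin{theorem}\label{thm:laplace}
Let $\kappa>0$, and let $R\ge0$ be bounded, measurable, compactly supported and not a.e.\ zero. Let $\varrho(s)$ be the spectral radius of
\[
\psi\longmapsto\int_\R e^{-\kappa|x-y-s|}R(y)\psi(y)\dd y\qquad\text{on } L^2(R\dd x).
\]
Then $\varrho$ is even and of class $C^1$, and $\varrho'(s)<0$ for every $s>0$.
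\end{theorem}

To state the results for nonlocal diffusion we use one definition.

\begin{definition}\label{def:sep}
Let $\mathcal P_+$ and $\mathcal P_-$ be finite nonempty sets of pairs $(c,\tau)$ with $c>0$ and $\tau\ge0$. We say that $\mathcal P_+$ \emph{can be separated from} $\mathcal P_-$ if both of the following hold.
\begin{itemize}
\item[(a)] There is a compactly supported habitat $R$ in which the population keeps pace for $(c,\tau)\in\mathcal P_+$ and goes extinct for $(c,\tau)\in\mathcal P_-$.
\item[(b)] For every $\eta\in(0,1)$ there is a positive habitat $R$ with $R_+=R_->1$ in which the population keeps pace for $(c,\tau)\in\mathcal P_+$, while $\sup_{x\ge\eta ct}u(t,x)\to0$ for $(c,\tau)\in\mathcal P_-$.
\end{itemize}
These conclusions are required for every $f$ satisfying (F) with the given $R$, and for every $\phi$ satisfying (IC).
\end{definition}

In (b), the population spreads to the right with speed at least $c$ on $\mathcal P_+$ and with speed at most $\eta c$ on $\mathcal P_-$.

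\begin{theorem}\label{thm:nonlocal}
Let $D=0$, and let $J$, $d$ and $\mu$ be arbitrary.
\begin{itemize}
\item[(i)] Let $\Sigma_+,\Sigma_-\subset(0,\infty)$ be finite, nonempty and disjoint. For all small $c>0$, the set $\{c\}\times\Sigma_+$ can be separated from $\{c\}\times\Sigma_-$.
\item[(ii)] For every $\tau>0$ and $n\ge1$ there are speeds $0<c_1<\dots<c_{2n}$ such that $\{(c_j,\tau):j\text{ even}\}$ can be separated from $\{(c_j,\tau):j\text{ odd}\}$.
\item[(iii)] If $\tau>1/(\mu+d)$, then $\{(c,\tau)\}$ can be separated from $\{(c,0)\}$ for all small $c>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:mixed}
Let $D>0$ and $d>0$. There are $0<c'<c$ and $0<\tau'<\tau$ such that $\{(c,\tau)\}$ can be separated from $\{(c,\tau'),(c',\tau)\}$.
\end{theorem}

\begin{corollary}\label{cor:dich}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $d=0$.
\item[(ii)] In every habitat, a population that keeps pace at $(c,\tau)$, with $c>0$, also keeps pace at $(c,\tau')$ whenever $0\le\tau'<\tau$.
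\item[(iii)] In every habitat, a population that keeps pace at $(c,\tau)$ also keeps pace at $(c',\tau)$ whenever $0<c'<c$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $d=0$. Keeping pace at $(c,\tau)$ with $c>0$ forces $c\le\hat c(\tau)$, so (ii) and (iii) follow from Theorem \ref{thm:critical}. If $d>0$, both fail by Theorems \ref{thm:nonlocal} and \ref{thm:mixed}.
\end{proof}

\begin{remark}
(i) \textbf{Relation to \cite{JLLT}.} For local diffusion and compactly supported data, Theorem \ref{thm:speed} extends the monotonicity in \cite[Theorem 2.6]{JLLT} to all habitats with favorable limits. For nonlocal diffusion, Theorem \ref{thm:nonlocal} shows that no such extension exists, even if $f$ is increasing in $u$. We do not treat exponentially decaying data, nor the borderline case $|c|=\hat c(\tau)$.

(ii) \textbf{Integrodifference equations.} Consider the model of \cite{ZK} with Laplace kernel,
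\[
N_{n+1}(x)=\frac\kappa2\int_\R e^{-\kappa|x-y|}f(y-ns,N_n(y))\dd y .
\]
Its linearization in the moving frame has principal eigenvalue $\frac\kappa2\varrho(s)$. By Theorem \ref{thm:laplace}, this eigenvalue equals $1$ for at most one $s\ge0$, for every compactly supported $R$. We know of no earlier proof of this for general $R$.
\end{remark}

\section{The reproduction number}\label{Sec:R}

In this section $\mathcal A$ is arbitrary. We use the following standard facts about positive operators \cite[Chapter V]{Schaefer}. If $S\not\equiv0$ on $I$, then $K_{S,I}$ is compact, and its spectral radius is a positive, algebraically simple eigenvalue with a positive eigenfunction. If $K_{S,I}\psi\ge\rho\psi$ for a nontrivial bounded $\psi\ge0$, then $\operatorname{spr}K_{S,I}\ge\rho$. If $K_{S,I}\psi\le\rho\psi$ for a continuous $\psi>0$, then $\operatorname{spr}K_{S,I}\le\rho$.

The first lemma is classical. We include its short proof because we need it on both $\R$ and $\Z$.

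\begin{lemma}\label{lem:toeplitz}
Let $k$ be a positive, locally bounded function on $\R$ or on $\Z$, and let $\hat k(p)$ be the integral, or the sum, of $k(z)e^{pz}$. As $n\to\infty$, the spectral radius of convolution with $k$, restricted to $[-n,n]$, increases to $\inf_{p\in\R}\hat k(p)$.
\end{lemma}

\begin{proof}
The test function $e^{-pz}$ gives the upper bound. For the lower bound, replace $k$ by $k_b=k\mathbf 1_{[-b,b]}$ with $b\ge1$. Let $p$ minimize $\hat k_b$, and put $\rho=\hat k_b(p)$. After conjugation by $e^{pz}$, convolution with $k_b$ becomes $\rho$ times the transition operator of a centered random walk with steps in $[-b,b]$.

Start this walk in $[-bN,bN]$. During $N$ steps it stays in $[-2bN,2bN]$. It ends in $[-bN,bN]$ whenever its total displacement points toward the origin. By the central limit theorem, this has probability at least $1/3$ for large $N$. Hence the spectral radius on $[-2bN,2bN]$ is at least $3^{-1/N}\rho$.

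Let $N\to\infty$ and then $b\to\infty$. The functions $\hat k_b$ are continuous and coercive and increase to $\hat k$, so their minima increase to $\inf\hat k$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\psi>0$ is continuous and $K_R\psi\le\psi$ on $\R$, then there is $C$ such that
\[
u(t,x)\le Ce^{\lambda t}\psi(x-ct-c\tau)\qquad\text{for } t\ge0,\ x\in\R.
\]
\end{lemma}

\begin{proof}
Put $W(t,x)=e^{\lambda(t+\tau)}(K_R\psi)(x-ct-c\tau)$. By \eqref{eq:k},
\[
W(t)=\mu\int_0^\infty e^{-\mu a}P_a\big[e^{\lambda(t-a)}(R\psi)(\cdot-c(t-a))\big]\dd a .
\]
Also $e^{\lambda t}\psi(x-ct)\ge W(t-\tau,x)$. Hence $W$ is a supersolution of \eqref{eq:duhamel} with $f(z,u)$ replaced by $R(z)u$. Since $W$ has a positive lower bound on compact sets, we can choose $C$ with $CW\ge\phi$ for $t\in[-\tau,0]$.

The bounded function $E(t)=\sup_x(u-CW)_+$ vanishes on $[-\tau,0]$ and satisfies $E(t)\le\mu\|R\|_\infty\int_0^tE(s-\tau)\dd s$. Therefore $E\equiv0$.
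\end{proof}

For lower bounds we write $\ul(t,x)=\min_{|y|\le1}u(t,x+y)$. The absolutely continuous part of $p_a$ has a density that is continuous and positive in $(a,y)$ for $a>0$. When $D=0$, this holds because $J*J(0)>0$, so that every point lies in $\{J^{*n}>0\}$ for some $n$. The first term in \eqref{eq:duhamel} therefore shows that $u(1,\cdot)>0$, and that for each $n$ there is $\gamma_n>0$ with
\begin{equation}\label{eq:link}
\ul(t+a,x+y)\ge\gamma_n\,\ul(t,x)\qquad\text{for } t\ge0,\ x\in\R,\ 1\le a\le n,\ |y|\le n .
\end{equation}
The next lemma transports a lower bound along a ray. It uses no monotonicity of $f$.

\begin{lemma}\label{lem:tube}
Let $S\ge0$ be bounded and continuous, with $\cR_S(w,\tau,\lambda)>1$. There are $\ell,\gamma>0$ with the following property. Let $t_0\ge0$, $t_1\ge t_0+1$ and $x_0\in\R$, and suppose that
\[
R\big(x_0+w(t-t_0)+y-ct\big)\ge S(y)\qquad\text{for } t\in[t_0,t_1],\ |y|\le\ell .
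\]
Then, with $\eps=\min\{1,\ul(t_0,x_0)\}$,
\[
\ul\big(t_1,x_0+w(t_1-t_0)\big)\ge\gamma\min\{1,\eps e^{\lambda(t_1-t_0)}\}.
\]
In particular, the population keeps pace if $\cR(c,\tau)>1$.
\end{lemma}

\begin{proof}
In this proof $k=k_{w,\tau,\lambda}$. Choose $I=[-\ell,\ell]$ with $\ell\ge|w|\tau+1$ and $\operatorname{spr}K_{S,I}>1$. Let $0<\psi\le1$ be the principal eigenfunction. Let $K^A$ be the operator obtained from $K_{S,I}$ by keeping only $a\in[1/A,A]$ in \eqref{eq:k}. By Dini's theorem there are $A>1$ and $\eta\in(0,1)$ such that $(1-\eta)K^A\psi\ge\psi$ on $I$. Take $\delta$ from (F) with this $\eta$ and $M=\sup u$.

We measure time from $t_0$, so that $t_0=0$. Put
\[
V(t,z)=u(t-\tau,x_0+wt+z),\qquad h(t)=\min\{1,\eps e^{\lambda t}\}.
\]
For either sign of $\lambda$ we have $h(t-a)\ge e^{-\lambda a}h(t)$ when $0\le a\le t$. By \eqref{eq:link} there is $\gamma\in(0,\delta]$, independent of $t_0$, $x_0$ and $\eps$, such that
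\begin{equation}\label{eq:V}
V(t,z)\ge\gamma h(t)\psi(z)\qquad\text{for } z\in I
\end{equation}
whenever $\tau+1\le t\le2\tau+1+A$.

Now let $2\tau+1+A<t\le t_1+\tau$, and assume \eqref{eq:V} at all times in $[\tau+1,t-1/A]$. Write $t'=t-\tau-a$ and $y=z-\xi+w(a+\tau)$. For $z\in I$, \eqref{eq:duhamel} and (F) give
\begin{align*}
V(t,z)&\ge\mu\int_{1/A}^Ae^{-\mu a}\int_\R(1-\eta)(S\mathbf 1_I)(y)\min\{V(t',y),\delta\}\,p_a(\mathrm d\xi)\dd a\\
&\ge\gamma h(t)(1-\eta)K^A\psi(z)\ \ge\ \gamma h(t)\psi(z).
\end{align*}
By steps of length $1/A$, \eqref{eq:V} holds up to $t=t_1+\tau$. Evaluating it at this time for $|z+w\tau|\le1$, and decreasing $\gamma$, gives the estimate. For the last assertion take $S=R$, $w=c$, $\lambda=0$ and $(t_0,x_0)=(1,c)$, and then use \eqref{eq:link}.
\end{proof}

\section{The Laplace kernel and the critical speed}\label{Sec:Lap}

\subsection{Monotonicity in the shift}

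We will write $\varrho'(s)$ as an average of contributions from windows of length $s$. A single contribution can have either sign. The following lemma bounds it by a quantity whose average is controlled by an energy identity.

\begin{lemma}\label{lem:window}
Let $s>0$, and let $\alpha,\beta:[0,s]\to[-1,1]$ be Lipschitz functions such that
\[
\alpha'\le1-\alpha^2\ \text{ a.e.},\qquad \beta'\le1-\beta^2\ \text{ a.e.},\qquad \alpha<\beta\ \text{ on }(0,s).
\]
Then
\begin{equation}\label{eq:window}
\beta(0)-\alpha(s)\ \ge\ \tanh s\,\Big(1-\int_0^s\frac{1+\alpha\beta}{\beta-\alpha}\dd z\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $a=-\alpha(s)$, $b=\beta(0)$ and $T=\tanh s$, and define the positive functions
\[
\tilde A(z)=\cosh(s-z)+a\sinh(s-z),\qquad \tilde B(z)=\cosh z+b\sinh z .
\]
Their logarithmic derivatives $\tilde\alpha$ and $\tilde\beta$ solve $y'=1-y^2$, with $\tilde\alpha(s)=\alpha(s)$ and $\tilde\beta(0)=\beta(0)$. We compare $\beta$ forward from $0$ and $\alpha$ backward from $s$, and obtain
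\[
\tilde\alpha\le\alpha<\beta\le\tilde\beta\qquad\text{on }(0,s).
\]
On $\{\alpha<\beta\}$ the function $Q(\alpha,\beta)=(1+\alpha\beta)/(\beta-\alpha)$ satisfies
\[
\partial_\alpha Q=\frac{1+\beta^2}{(\beta-\alpha)^2}>0,\qquad \partial_\beta Q=-\frac{1+\alpha^2}{(\beta-\alpha)^2}<0 .
\]
Consequently
\[
Q(\alpha,\beta)\ge Q(\tilde\alpha,\tilde\beta)=\frac{\tilde A\tilde B+\tilde A'\tilde B'}{\tilde A\tilde B'-\tilde A'\tilde B}.
\]
Let $X=a+b$ and $Y=ab$. The denominator is a positive constant, equal to $\big(X+(1+Y)T\big)\cosh s$. The numerator equals $(\tilde A'\tilde B)'$, and its integral over $(0,s)$ is $(1-Y)\sinh s$. Hence
\[
X+T\Big(\int_0^sQ(\alpha,\beta)\dd z-1\Big)\ge X+T\Big(\frac{(1-Y)T}{X+(1+Y)T}-1\Big)=\frac{X^2+YT(X-2T)}{X+(1+Y)T}.
\]
It remains to check that $X^2+YT(X-2T)\ge0$. Recall that $|X|\le2$, $|Y|\le1$ and $0<T<1$.
\begin{itemize}
\item If $Y\ge0$, then $Y\le X^2/4$ and $T|X-2T|\le4$, so $|YT(X-2T)|\le X^2$.
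\item If $Y<0$ and $X\le2T$, then $YT(X-2T)\ge0$.
\item If $Y<0$ and $X>2T$, then $|YT(X-2T)|\le TX\le X^2/2$.
\end{itemize}
This proves \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
By scaling we may take $\kappa=1$. Replacing $s$ by $-s$ replaces the operator by its adjoint, so $\varrho$ is even. The kernel is positive, and it is a $C^1$ function of $s$ in the Hilbert--Schmidt norm. By Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer}, $\varrho(s)$ is a positive simple eigenvalue. Hence $\varrho$ is of class $C^1$.

\textbf{Step 1: the eigenfunctions.} Fix $s>0$ and put $r=R/\varrho(s)$. Denote the positive eigenfunctions of the operator and of its adjoint by $B$ and $A(\cdot+s)$, and extend them to $\R$ by the eigenvalue equations:
\begin{equation}\label{eq:AB}
B(x)=\int_\R e^{-|x-y-s|}r(y)B(y)\dd y,\qquad A(x)=\int_\R e^{-|x-y|}r(y)A(y+s)\dd y .
\end{equation}
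Then $A,B\in W^{2,\infty}(\R)$, and both are multiples of $e^{-|x|}$ near each of $\pm\infty$. They satisfy
\begin{equation}\label{eq:ODE}
A-A''=2r(x)A(x+s),\qquad B-B''=2r(x-s)B(x-s).
\end{equation}
Let $\alpha=A'/A$ and $\beta=B'/B$. By \eqref{eq:AB}, $|\alpha|\le1$ and $|\beta|\le1$. By \eqref{eq:ODE}, $\alpha'\le1-\alpha^2$ and $\beta'\le1-\beta^2$. We normalize the eigenfunctions so that
\[
m(x):=r(x)A(x+s)B(x)
\]
is a probability density.

The perturbation formula for a simple eigenvalue reads
\[
\frac{\varrho'(s)}{\varrho(s)}=\iint r(x)A(x+s)\,\partial_s\big(e^{-|x-y-s|}\big)\,r(y)B(y)\dd y\dd x .
\]
On this kernel, $\partial_s=-\partial_x=\partial_y$. By \eqref{eq:AB}, the right side therefore equals $-\int m\beta$, and it also equals $\int m(x)\alpha(x+s)\dd x$. Thus
\begin{equation}\label{eq:HF}
-2\,\frac{\varrho'(s)}{\varrho(s)}=\int_\R m(x)\big[\beta(x)-\alpha(x+s)\big]\dd x .
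\end{equation}

\textbf{Step 2: two identities.} By \eqref{eq:ODE}, $(AB'-A'B)'=2m(x)-2m(x-s)$. This Wronskian vanishes near $-\infty$, so
\begin{equation}\label{eq:wronski}
(AB'-A'B)(z)=2j(z),\qquad j(z):=\int_{z-s}^zm(x)\dd x\ge0 .
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:energy}
\int_\R(AB+A'B')=\int_\R B\,(A-A'')=2\int_\R m=2 .
\end{equation}
The integrand $AB+A'B'=AB(1+\alpha\beta)$ is nonnegative. Near $\pm\infty$ it is positive, while $j=0$ there. On $\{j>0\}$, \eqref{eq:wronski} shows that $\alpha<\beta$ and that
\[
AB+A'B'=2j\,\frac{1+\alpha\beta}{\beta-\alpha}.
\]
If $x$ belongs to the support of the measure $m\dd x$, then $j>0$ on $(x,x+s)$. Fubini's theorem and \eqref{eq:energy} now yield
\begin{equation}\label{eq:avg}
\int_\R m(x)\int_x^{x+s}\frac{1+\alpha\beta}{\beta-\alpha}\dd z\dd x=\int_{\{j>0\}}j\,\frac{1+\alpha\beta}{\beta-\alpha}\dd z<1 .
\end{equation}

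\textbf{Step 3: conclusion.} Lemma \ref{lem:window} applies on $[x,x+s]$ for every $x$ in the support of $m\dd x$. We integrate it against $m$ and use \eqref{eq:HF} and \eqref{eq:avg}:
\[
-2\,\frac{\varrho'(s)}{\varrho(s)}\ge\tanh s\,\Big(1-\int_\R m(x)\int_x^{x+s}\frac{1+\alpha\beta}{\beta-\alpha}\dd z\dd x\Big)>0 .\qedhere
\]
\end{proof}

\subsection{The critical speed}

Until the end of Section \ref{Sec:tau} we assume $d=0$. For $\kappa>0$ and $s\ge0$, let $\varrho(\kappa,s)$ be the supremum, over compact intervals $I$, of the spectral radii in Theorem \ref{thm:laplace} with weight $R\mathbf 1_I$. Then $0<\varrho\le2\|R\|_\infty/\kappa$.

\begin{lemma}\label{lem:R}
The function $\varrho(\kappa,s)$ is continuous, and it is nonincreasing in each variable. Moreover,
\begin{equation}\label{eq:R}
\cR(c,\tau,\lambda)=\frac{\mu}{2D\kappa}\,e^{-\left(\lambda+\frac{c^2}{2D}\right)\tau}\,\varrho(\kappa,|c|\tau),\qquad \kappa=\sqrt{\frac{\mu+\lambda}{D}+\frac{c^2}{4D^2}} .
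\end{equation}
If $\cR(c,\tau,\lambda)\le1$, then $u(t,ct+z)\le C_ne^{\lambda t}$ for all $t\ge0$ and $|z|\le n$, for every $n$.
\end{lemma}

\begin{proof}
Monotonicity in $\kappa$ is clear, and monotonicity in $s$ follows from Theorem \ref{thm:laplace}. Comparing kernels gives $|\log\varrho(\kappa,s)-\log\varrho(\kappa,s')|\le\kappa|s-s'|$. H\"older's inequality, applied to a geometric mean of eigenfunctions as in \cite{King}, shows that $\log\varrho$ is convex in $\kappa$. So $\varrho$ is continuous.

Inverting \eqref{eq:khat}, we find
\[
k(z)=\frac{\mu}{2D\kappa}\,e^{-\lambda\tau}\,e^{-\frac{c}{2D}(z+c\tau)}\,e^{-\kappa|z+c\tau|}.
\]
Conjugation by $e^{cz/(2D)}$ gives \eqref{eq:R}.

Assume that $\cR(c,\tau,\lambda)\le1$. Let $\psi_n$ be the principal eigenfunction of $K_{R,[-n,n]}$, extended to $\R$ by its equation, with $\psi_n(0)=1$. Since $|k'|\le Ck$, the functions $\log\psi_n$ are uniformly Lipschitz. A subsequence of $\psi_n$ converges locally uniformly to some $\psi>0$, and Fatou's lemma gives $K_R\psi\le\psi$. Lemma \ref{lem:upper} completes the proof.
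\end{proof}

We will also compare $u$ with supersolutions of
\begin{equation}\label{eq:linear}
U_t=DU_{xx}-\mu U+\mu R(x-ct)U(t-\tau,x)
\end{equation}
in regions $\Omega$ that lie on one side of a straight line. Suppose that a positive supersolution in $\Omega$ dominates $u$ initially, on the lateral boundary, and at each point $(t-\tau,x)\notin\Omega$ with $(t,x)\in\Omega$. Then it dominates $u$ in $\Omega$. This follows from the maximum principle and the method of steps, since $u$ is a bounded subsolution of \eqref{eq:linear}.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
By Lemma \ref{lem:R}, $\cR(c,\tau)$ is continuous, even in $c$ and strictly decreasing in $|c|$, and it tends to $0$ as $|c|\to\infty$. Its value at $c=0$ does not depend on $\tau$. If this value is at most $1$, set $\hat c\equiv0$. Otherwise let $\hat c(\tau)$ be the positive root of $\cR(c,\tau)=1$, which is continuous in $\tau$.

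Assertion (i) follows from Lemma \ref{lem:tube}. If $|c|>\hat c(\tau)$, then $\cR(c,\tau,\lambda)<1$ for some $\lambda<0$, and Lemma \ref{lem:R} gives the first part of (ii). Suppose also that $R\le1-\eta$ for $|z|\ge Z$. For small $\eps\in(0,|\lambda|)$, the function $Ce^{-\eps t}$ is a supersolution of \eqref{eq:linear} in $\{|x-ct|>Z\}$. For large $C$ it dominates $u$ initially and in $\{|x-ct|\le Z+|c|\tau\}$. Hence the population goes extinct.

For (iii), let $\tau<\tau'$ and $c=\hat c(\tau)>0$. By \eqref{eq:R}, $\cR(c,\tau')<\cR(c,\tau)=1$, so $\hat c(\tau')<c$. Next let $\tau>0$ and $c'=c\tau/\tau'$. Passing from $(c,\tau)$ to $(c',\tau')$ keeps the product of speed and delay fixed, and it lowers both $\kappa$ and $c^2\tau$. Thus $\cR(c',\tau')>1$, which means that $\tau'\hat c(\tau')>\tau\hat c(\tau)$. For $\tau=0$ this inequality is trivial.
\end{proof}

\section{Effects of time delay on spreading speeds}\label{Sec:tau}

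We work under the assumptions of Theorem \ref{thm:speed}. By reflection it suffices to study $x\ge0$. We denote the right side of \eqref{eq:formula} by $\bar c$.

\subsection{The formula for the speed}

By \eqref{eq:khat} and \eqref{eq:H}, the kernel $k=k_{w,\tau,\lambda}$ satisfies $R_\pm\hat k(p)>1$ exactly when $\lambda+wp<\bH_\pm(p)$. The infimum of $\hat k$ is attained, so Lemma \ref{lem:toeplitz} gives
\begin{equation}\label{eq:const}
\lambda<-\bL_\pm(w)\quad\Longrightarrow\quad \cR_{R_\pm-\eta}(w,\tau,\lambda)>1\ \text{ for all small }\eta>0 .
\end{equation}
Such $\lambda$ exist in the permitted range, because $\bH_\pm(p)>Dp^2-\mu$.

We have $R\ge R_\pm-\eta$ on a half-line, so $\cR(c,\tau,\lambda)>1$ for $\lambda<-\bL_\pm(c)$. By \eqref{eq:R}, $\cR$ is continuous and strictly decreasing in $\lambda$, and it tends to $0$ as $\lambda\to\infty$. Therefore $\Lambda$ exists and is unique, and
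\begin{equation}\label{eq:Lambda}
\Lambda\ge\max\{-\bL_+(c),-\bL_-(c)\}.
\end{equation}

If $c\ge c_+^*$ and $\Lambda\ge0$, then $\bar c=c$. This covers the case $c=c_+^*$, by \eqref{eq:Lambda}.

If $c>c_+^*$ and $\Lambda<0$, then $0<-\Lambda\le\bL_-(c)$. So the equation $cp-\bH_-(p)=-\Lambda$ has a smallest positive root $\bar p$. For $p\le\bar p$ the maximum in \eqref{eq:formula} is $\bH_-(p)$, while $c+\Lambda/p$ increases with $p$. It follows that
\begin{equation}\label{eq:p0}
\bar c=\frac{\bH_-(p_0)}{p_0}<c\quad\text{and}\quad \Lambda\le p_0(\bar c-c),\qquad\text{where } p_0=\min\{\bar p,\nu_-^*\}.
\end{equation}

\begin{lemma}\label{lem:speed-up}
For every $\eta>0$, $\sup_{x\ge(\bar c+\eta)t}u(t,x)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
If $\bH_\pm(p)<pv$, then $e^{-p(x-vt)}$ is a supersolution of \eqref{eq:linear} in $\{\pm(x-ct)>Z\}$ for large $Z$. Let $v>\max\{c,c_+^*\}$ and $p=\nu_+^*$. Comparison in $\{x>vt+Z\}$ gives $u\le Ce^{-p(x-vt)}$ there. This proves the lemma unless $c>c_+^*$ and $\Lambda<0$.

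In that case take $v\in(\bar c,c)$ and $\lambda=p_0(v-c)$. By \eqref{eq:p0}, $\bH_-(p_0)<p_0v$ and $\Lambda<\lambda<0$. Choose $v'\in(c_+^*,c)$ with $\nu_+^*(c-v')\le|\lambda|$, and take $Z$ large. Lemma \ref{lem:R} gives $u\le Ce^{\lambda t}$ for $|x-ct|\le Z+c\tau$. Comparison on the two sides of this strip yields
\[
u\le Ce^{-p_0(x-vt)}\ \text{ for } x<ct-Z,\qquad u\le Ce^{-\nu_+^*(x-v't)}\ \text{ for } x>ct+Z .
\]
Since $v$ can be taken arbitrarily close to $\bar c$, the lemma follows.
\end{proof}

The lower bound uses the broken rays familiar from nonlocal pulling \cite{HS,GL}.

\begin{lemma}\label{lem:speed-low}
For every small $\eta>0$, $\liminf_{t\to\infty}\inf_{0\le x\le(\bar c-\eta)t}u(t,x)>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: an occupied site stays occupied.} We claim that there is $\gamma>0$ with
\begin{equation}\label{eq:stay}
\ul(t,x)\ge\gamma\min\{1,\ul(t_0,x)\}\qquad\text{for all } x\in\R,\ t_0\ge0,\ t\ge t_0+1 .
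\end{equation}
Take a constant $S\in(1,\min\{R_+,R_-\})$, and $Z$ such that $R(z)\ge S$ for $|z|\ge Z$. By Lemma \ref{lem:toeplitz}, $\cR_S(0,\tau)=S>1$. So Lemma \ref{lem:tube} applies with $w=\lambda=0$ on any time interval during which $|x-ct|\ge Z+\ell$.

If $c\ne0$, the excluded times form one interval of length at most $2(Z+\ell)/|c|$, and we cross it by \eqref{eq:link}. If $c=0$ and $|x|<Z+\ell$, we use \eqref{eq:link} to move to $Z+\ell$ and back. This proves \eqref{eq:stay}.

\textbf{Step 2: arrival times.} Let $v<\bar c$ be close to $\bar c$. We claim that, for large $T$, $\ul$ is bounded below by a constant independent of $T$ at some point within a bounded distance of $(T,vT)$.

Suppose first that $c<c_+^*$. Then $c<v$ and $\bL_+(v)<0$. We use \eqref{eq:const} and Lemma \ref{lem:tube} with $w=v$ and $\lambda=0$, starting at time $1$ far enough to the right. The same argument, starting far to the left, applies when \eqref{eq:p0} holds with $p_0=\nu_-^*$, since then $v<c$ and $\bL_-(v)<0$.

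In the remaining cases we find $w\in[0,v)$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:broken}
v=\theta c+(1-\theta)w,\qquad \theta\min\{\Lambda,0\}-(1-\theta)\bL_-(w)>0 .
\end{equation}
If $c\ge c_+^*$ and $\Lambda\ge0$, we take $w=0$. If \eqref{eq:p0} holds with $p_0=\bar p<\nu_-^*$, we take $w=\bH_-'(\bar p)$, which lies in $(0,\bar c)$. In this case, for $v\in(w,\bar c)$,
\[
\theta\Lambda-(1-\theta)\bL_-(w)=\theta\big(\bH_-(\bar p)-c\bar p\big)+(1-\theta)\big(\bH_-(\bar p)-w\bar p\big)=\bar p\,(\bar c-v)>0 .
\]

By \eqref{eq:broken} we can choose $\lambda_1<\min\{\Lambda,0\}$ and $\lambda_2<-\bL_-(w)$ with $\theta\lambda_1+(1-\theta)\lambda_2>0$. Lemma \ref{lem:tube}, with $S=R$, speed $c$ and exponent $\lambda_1$, gives
\[
\ul\big(1+\theta T,\,c(1+\theta T)\big)\ge\gamma e^{\lambda_1\theta T}.
\]
We use \eqref{eq:link} to move a large fixed distance to the left. Then we apply Lemma \ref{lem:tube} for a time $(1-\theta)T$, with speed $w$, exponent $\lambda_2$, and a constant $S$ slightly below $R_-$. This is allowed by \eqref{eq:const}, since $w<c$ keeps the ray on the left of the habitat transition. The resulting lower bound is $\gamma\min\{1,e^{(\theta\lambda_1+(1-\theta)\lambda_2)T}\}=\gamma$, with a smaller $\gamma$ independent of $T$. This proves the claim.

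\textbf{Step 3: conclusion.} Take $v>\bar c-\eta$. By Step 2, \eqref{eq:link} and \eqref{eq:stay}, there are $\gamma,C>0$ such that $\ul(t,x)\ge\gamma$ for all large $x$ and all $t\ge x/v+C$. Bounded values of $x$ are covered by \eqref{eq:stay} and the positivity of $u(1,\cdot)$.
\end{proof}

\subsection{Monotonicity in the delay}

Lemmas \ref{lem:speed-up} and \ref{lem:speed-low} prove \eqref{eq:formula}. Monotonicity of the speed does not follow at once, because a negative growth rate $\Lambda$ need not decrease with $\tau$. We compensate for this by changing the decay rate $p$.

\begin{proof}[Proof of Theorem \ref{thm:speed}]
It remains to prove \eqref{eq:mono} and its strict form for $c_r$. Let $\tau<\tau'$. Then $c_+^*(\tau')<c_+^*(\tau)$, and \eqref{eq:formula} gives $c_r(\tau')\le\max\{c,c_+^*(\tau')\}$. This settles the case $c\le c_+^*(\tau)$ and the case $c_r(\tau)=c$.

Suppose therefore that $c>c_+^*(\tau)$ and $v:=c_r(\tau)<c$. Put $p=p_0$ and $\lambda=p(v-c)<0$. By \eqref{eq:p0},
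\begin{equation}\label{eq:adm}
Dp^2-pv-\mu+\mu R_-e^{-\tau pv}=0,\qquad \cR(c,\tau,\lambda)\le1 .
\end{equation}
We shall find $p'>0$ such that, with $\lambda'=p'(v-c)$,
\begin{equation}\label{eq:adm'}
Dp'^2-p'v-\mu+\mu R_-e^{-\tau'p'v}<0,\qquad \cR(c,\tau',\lambda')<1 .
\end{equation}
These inequalities say that $\bH_-(p')<p'v$ and $cp'+\Lambda<p'v$ for the delay $\tau'$. By \eqref{eq:formula} they imply $c_r(\tau')<v$.

\textbf{Case 1: $Dp\le v$.} Take $p'=p$. The first inequality in \eqref{eq:adm'} is clear. Moreover $\lambda\ge-v(c-v)/D\ge-c^2/(4D)$, so $\lambda+c^2/(2D)>0$. The second inequality then follows from \eqref{eq:R} and the monotonicity of $\varrho$ in $s$.

\textbf{Case 2: $Dp>v$.} Since $R_->1$, \eqref{eq:adm} forces $\tau>0$. Take $p'=p\tau/\tau'<p$. Then $\tau'p'=\tau p$ and
\[
(Dp^2-pv)-(Dp'^2-p'v)=(p-p')\big(D(p+p')-v\big)>0,
\]
which gives the first inequality. Next, $\lambda'\tau'=\lambda\tau$ and $\lambda'>\lambda$. So the passage from $(\tau,\lambda)$ to $(\tau',\lambda')$ increases each of $\kappa$, $c\tau$ and $(\lambda+c^2/(2D))\tau$. The second inequality follows from Lemma \ref{lem:R}.
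\end{proof}

\section{Resonant habitats for nonlocal diffusion}\label{Sec:Non}

We first reduce Definition \ref{def:sep} to inequalities between reproduction numbers.

\begin{lemma}\label{lem:reduce}
Let $R_0\ge0$ be continuous and compactly supported. If $\cR_{R_0}>1$ on $\mathcal P_+$ and $\cR_{R_0}<1$ on $\mathcal P_-$, then $\mathcal P_+$ can be separated from $\mathcal P_-$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tube}, the population keeps pace on $\mathcal P_+$ in every habitat $R\ge R_0$.

Fix $\eta\in(0,1)$. For $(c,\tau)\in\mathcal P_-$ put $v=\eta c/2$ and $\lambda=p(v-c)<0$, where $p>0$ is small. The kernel $k$ depends continuously on $\lambda$ in $L^1$, and $\cM(p)=O(p^2)$. Hence we can choose $p$ so that, for all pairs in $\mathcal P_-$,
\[
\rho_0:=\cR_{R_0}(c,\tau,\lambda)<1,\qquad \hat k(p)=\frac{\mu e^{-\tau pv}}{\mu+pv-\cM(p)}<1 .
\]
Let $\psi_0=\rho_0^{-1}K_{R_0}\psi_0$ be the principal eigenfunction, extended to $\R$. It is positive, continuous and bounded. Lemma \ref{lem:upper} therefore gives (a) with $R=R_0$.

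For (b), note that $e^{pz}\psi_0(z)\to0$ as $|z|\to\infty$, because $e^{pz}k\in L^1$ and $R_0$ has compact support. Choose $R_\infty>1$ with $R_\infty\hat k(p)<1$ on $\mathcal P_-$. For $Z\ge1$ set
\[
\chi(z)=\frac{1+z^2}{Z^2+z^2},\qquad R=R_0+R_\infty\chi,\qquad \psi=\psi_0+\eps e^{-pz}.
\]
We have $K_{R_0}e^{-pz}\le C\psi_0$ and $0<\chi\le1$. Also $\chi\psi_0\le\sigma_Ze^{-pz}$, where $\sigma_Z\to0$ as $Z\to\infty$. Therefore
\[
K_R\psi\le(\rho_0+C\eps)\psi_0+R_\infty\hat k(p)(\eps+\sigma_Z)e^{-pz}.
\]
The right side is at most $\psi$ if we take $\eps$ small and then $Z$ large. One choice of $Z$ serves the whole finite set $\mathcal P_-$. Lemma \ref{lem:upper} now gives $u\le Ce^{\lambda t-p(x-ct)}=Ce^{-p(x-vt)}$, which proves (b).
\end{proof}

Our habitats are sums of narrow bumps. We write $b_\delta$ for a continuous probability density supported in $[-\delta,\delta]$. Suppose that the bumps have disjoint supports, and that the kernel lies between two constants on each pair of bumps. Then the spectral radius lies between the Perron roots of the two corresponding matrices, with columns weighted by the masses of the bumps.

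\subsection{Purely nonlocal diffusion}

Let $D=0$, $c>0$, $\lambda=0$ and $\omega=\mu+d$. Separating the adults that never jump from the others in \eqref{eq:k}, we obtain
\[
k(z)=\frac\mu c\,e^{\omega(z+c\tau)/c}\,\mathbf 1_{\{z+c\tau<0\}}+g_c(z+c\tau),
\]
where
\[
g_c(z)=\mu\int_0^\infty e^{-\omega a}\sum_{n\ge1}\frac{(da)^n}{n!}J^{*n}(z+ca)\dd a .
\]
By dominated convergence, $g_c(z)$ is continuous in $(c,z)\in[0,\infty)\times\R$ and tends to $0$ as $|z|\to\infty$. Moreover $0<g_c\le\|J\|_\infty$.

Take $c=\eps\gamma$ and $R_0(z)=S(z/\eps)$. In the variable $\zeta=z/\eps$, the operator $K_{R_0}$ has weight $S(\zeta')$ and kernel
\begin{equation}\label{eq:scaled}
\frac\mu\gamma\,e^{-\omega\left(\frac{\zeta'-\zeta}{\gamma}-\tau\right)}\mathbf 1_{\{\zeta'-\zeta>\gamma\tau\}}+\eps\,g_c\big(\eps(\zeta-\zeta'+\gamma\tau)\big).
\end{equation}
The first term carries offspring backward through the habitat. It grows with $\tau$ as long as it does not vanish. The second term is small, and it provides the jump that closes the cycle. For $L>0$ define
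\[
\Phi_L(\gamma,\tau)=\frac1\gamma\,e^{-\omega(L/\gamma-\tau)}\,\mathbf 1_{\{\gamma\tau<L\}} .
\]

\begin{lemma}\label{lem:pair}
Let $\mathcal Q_\pm\subset(0,\infty)^2$ be finite and nonempty. Assume that for every $q\in\mathcal Q_+$ there is $L>0$, different from $\gamma\tau$ for all $(\gamma,\tau)\in\mathcal Q_-$, such that $\Phi_L(q)>\max_{\mathcal Q_-}\Phi_L$. Then, for all small $\eps>0$, the set $\{(\eps\gamma,\tau):(\gamma,\tau)\in\mathcal Q_+\}$ can be separated from $\{(\eps\gamma,\tau):(\gamma,\tau)\in\mathcal Q_-\}$.
\end{lemma}

\begin{proof}
Fix $q\in\mathcal Q_+$ and the corresponding $L$, and consider two bumps,
\[
S(\zeta)=\beta\eps^{-1/2}\big[b_\delta(\zeta)+b_\delta(\zeta-L)\big].
\]
Let $(\gamma,\tau)\in\mathcal Q_-\cup\{q\}$ and $2\delta<\min\{L,\gamma\tau,|L-\gamma\tau|\}$. The first term in \eqref{eq:scaled} vanishes unless $\zeta$ lies in the left bump and $\zeta'$ lies in the right one. On that block it lies between the numbers $\mu\Phi_Le^{\pm2\omega\delta/\gamma}$. The second term is $\eps(g_0(0)+o(1))$ on all four blocks as $\eps\to0$.

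Thus the reproduction number lies between the Perron roots of two matrices of the form
\[
\beta\eps^{-1/2}\begin{pmatrix}\eps g&\mu\Phi_Le^{\pm2\omega\delta/\gamma}+\eps g\\ \eps g&\eps g\end{pmatrix},\qquad g=g_0(0)+o(1).
\]
As $\eps\to0$ and then $\delta\to0$, both roots tend to $\beta\sqrt{\mu g_0(0)\Phi_L(\gamma,\tau)}$. We choose $\beta$ so that this limit exceeds $1$ at $q$ and is less than $1$ on $\mathcal Q_-$. We then fix $\delta$ small. For all small $\eps$ we obtain a habitat whose reproduction number exceeds $1$ at $q$ and is less than $1$ on $\mathcal Q_-$.

Now fix such an $\eps$, common to all $q\in\mathcal Q_+$. Let $R_0$ be the sum of translates of these habitats, placed far apart. On $\mathcal Q_+$ the reproduction number still exceeds $1$, by monotonicity in the habitat. On $\mathcal Q_-$ the blocks that couple different translates tend to $0$ in norm as the distances grow, since $k(\pm\infty)=0$. So the reproduction number stays below $1$, by upper semicontinuity of the spectral radius. Lemma \ref{lem:reduce} applies.
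\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
(i) Take $\mathcal Q_\pm=\{1\}\times\Sigma_\pm$. For $\tau_*\in\Sigma_+$ choose $L>\tau_*$ with $(\tau_*,L]\cap\Sigma_-=\emptyset$. The function $\Phi_L(1,\cdot)$ increases strictly on $(0,L)$ and vanishes beyond $L$. Hence Lemma \ref{lem:pair} applies.

(ii) Choose $N>2$ so large that $xe^{-2\omega\tau(x-1)}<1$ for all $x\ge N$. Put $\gamma_j=N^j$ for $1\le j\le2n$. For even $i$ take $L=2\gamma_i\tau$. If $j>i$, then $\gamma_j\tau>L$ and $\Phi_L(\gamma_j,\tau)=0$. If $j<i$, then
\[
\frac{\Phi_L(\gamma_j,\tau)}{\Phi_L(\gamma_i,\tau)}=xe^{-2\omega\tau(x-1)}<1,\qquad x=N^{i-j}.
\]
Lemma \ref{lem:pair} gives the assertion with $c_j=\eps\gamma_j$.

(iii) Take $\gamma=1$ and $\eps=c$. Since $\omega\tau>1$, there is $\beta$ with $1<\mu\beta<\omega\tau$. Choose $L>\tau$ and $\delta>0$ with $2\delta<L-\tau$ and
\[
\rho_1:=\mu\beta e^{-\omega(L+2\delta-\tau)}>1 .
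\]
Note that $\vartheta:=\mu\beta/(\omega L)<1$. For a small $\sigma>0$, to be fixed independently of $c$, let
\[
S_\infty(\zeta)=\beta\sum_{i\in\Z}b_\delta(\zeta-iL),\qquad S(\zeta)=\beta\sum_{i=1}^nb_\delta(\zeta-iL),\qquad n=\Big\lfloor\frac{\sigma}{cL}\Big\rfloor .
\]

Consider first the delay $\tau$. The matrix entry from bump $i+1$ to bump $i$ is at least $\rho_1$. If $\sigma$ and $c$ are small, the entry from bump $1$ to bump $n$ is at least $\beta cg_0(0)/2$. These entries form a cycle of length $n$, so
\[
\cR_{R_0}(c,\tau)^n\ge\tfrac12\rho_1^{\,n-1}\beta c\,g_0(0).
\]
The right side tends to $\infty$ as $c\to0$. Hence $\cR_{R_0}(c,\tau)>1$ for small $c$.

For the delay $0$, put $\psi(\zeta)=\exp\int_0^\zeta(\omega-\mu S_\infty/\vartheta)$. This function is $L$-periodic by the definition of $\vartheta$, and
\[
\mu\int_\zeta^\infty e^{-\omega(\zeta'-\zeta)}S_\infty\psi\dd\zeta'=\vartheta\int_\zeta^\infty e^{-\omega(\zeta'-\zeta)}(\omega\psi-\psi')\dd\zeta'=\vartheta\psi(\zeta).
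\]
The second term in \eqref{eq:scaled} contributes at most $c\|J\|_\infty n\beta\max\psi\le C\sigma\psi(\zeta)$, where $C$ does not depend on $c$ or $\sigma$. Hence $\cR_{R_0}(c,0)\le\vartheta+C\sigma<1$ for small $\sigma$. Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Mixed diffusion}

Now let $D>0$ and $d>0$. At short distances the adults diffuse with coefficient $D$. At long distances they diffuse with the larger coefficient
\[
D_*=D+\frac d2\int_\R y^2J(y)\dd y .
\]
In a finely periodic habitat, the gain from resonance is governed by $D$ and the cost of the shift is governed by $D_*$.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Fix $\tau_0$ so large that
\begin{equation}\label{eq:tau0}
\Big(1+\frac1{\mu\tau_0}\Big)^2<\frac{D_*}{D}.
\end{equation}
Let $h=\eps\tau_0$, $c=\eps\gamma$ and $\lambda=0$, where $\gamma,\tau>0$ and $\gamma\tau\le\tau_0$. Define
\[
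F_\eps(\gamma,\tau)=\inf_{p\in\R}\ h\sum_{n\in\Z}k(nh)e^{pnh}.
\]
By \eqref{eq:khat}, $\hat k$ is integrable on vertical lines close to the imaginary axis. So $k$ is continuous and decays exponentially. For small $p$, Poisson's formula gives
\[
h\sum_{n\in\Z}k(nh)e^{pnh}=\sum_{j\in\Z}\hat k\Big(p-\frac{2\pi\mathrm ij}{h}\Big).
\]

Put $p=\eps P$, with $P$ in a bounded set. Since $\cM(p)=D_*p^2+O(p^4)$, the term $j=0$ equals
\[
1+\eps^2\Big[\frac{D_*}{\mu}P^2-\gamma\Big(\tau+\frac1\mu\Big)P\Big]+O(\eps^4).
\]
For $j\ne0$ the denominator in \eqref{eq:khat} is $D(2\pi j/h)^2+O(|j|)$. The corresponding term is therefore
\[
\frac{\mu h^2}{4\pi^2Dj^2}\,e^{2\pi\mathrm ij\gamma\tau/\tau_0}\big(1+O(\eps^2)\big),
\]
uniformly in $j$. We sum these terms using
\[
\sum_{j\ne0}\frac{e^{2\pi\mathrm ijx}}{4\pi^2j^2}=\frac12B_2(x),\qquad B_2(x)=x^2-x+\frac16,\quad 0\le x\le1 .
\]
The function being minimized is convex in $P$, and its term of order $\eps^2$ is a coercive quadratic. So we may minimize that term, and we obtain
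\[
F_\eps(\gamma,\tau)=1+\eps^2\mu\Psi(\gamma,\tau)+o(\eps^2),\qquad
\Psi(\gamma,\tau)=\frac{\tau_0^2}{2D}B_2\Big(\frac{\gamma\tau}{\tau_0}\Big)-\frac{\gamma^2(\tau+1/\mu)^2}{4D_*}.
\]

At $(1,\tau_0)$ the left derivatives of $\Psi$ are
\[
\partial_\tau\Psi=\frac{\tau_0}{2D}-\frac{\tau_0+1/\mu}{2D_*},\qquad
\partial_\gamma\Psi=\frac{\tau_0^2}{2D}-\frac{(\tau_0+1/\mu)^2}{2D_*}.
\]
Both are positive by \eqref{eq:tau0}. Hence there are $\tau'\in(0,\tau_0)$, $\gamma'\in(0,1)$ and $\eps>0$ such that
\[
F_\eps(1,\tau_0)>\max\{F_\eps(1,\tau'),F_\eps(\gamma',\tau_0)\}.
\]

By Lemma \ref{lem:toeplitz} on $\Z$, the Perron roots of the matrices $\big(hk((i-i')h)\big)_{1\le i,i'\le n}$ satisfy the same strict inequality for large $n$. Since $k$ is continuous, so do the reproduction numbers of
\[
R_0(z)=\beta\sum_{i=1}^nb_\delta(z-ih)
\]
for small $\delta$. These numbers are proportional to $\beta$. We choose $\beta$ so that the first exceeds $1$ and the other two are less than $1$. Lemma \ref{lem:reduce} gives the theorem with $c=\eps$, $c'=\eps\gamma'$ and $\tau=\tau_0$.
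\end{proof}

\begin{remark}
Even for local diffusion, the monotonicity of $\cR$ in $\tau$ depends on having one space dimension and a single delay.

(i) \textbf{Higher dimensions.} In $\R^N$ with $N\ge2$, and a habitat moving in the direction $e$, the kernel is $G(z+c\tau e)$. Here $G$ is positive and continuous away from the origin, and it tends to $\infty$ at the origin. Place two bumps of unit mass at $0$ and at $c\tau_2e$, and let their width tend to $0$. The reproduction number tends to $\infty$ at the delay $\tau_2$. It remains bounded at any delay $\tau_1\in(0,\tau_2)$.

(ii) \textbf{Distributed delay.} Let $N=1$ and $D=\mu=1$. Suppose that half of the offspring mature at once and half after time $\tau$. Take two equal narrow bumps at distance $L$, and let $c\to0$ with $s=c\tau$ fixed. In the limit the reproduction number is proportional to
\[
1+e^{-s}+\big[(e^{-L}+e^{-|L-s|})(e^{-L}+e^{-L-s})\big]^{1/2}.
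\]
This is at least $1+e^{-L/2}$ at $s=L$, and it is $1+O(e^{-2L/3})$ at $s=2L/3$. So it is not monotone in $s$ when $L$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, Can a species keep pace with a shifting climate?, \emph{Bull. Math. Biol.} 71 (2009), 399--429.

\bibitem{BL} J. Bouhours and M. A. Lewis, Climate change and integrodifference equations in a stochastic environment, \emph{Bull. Math. Biol.} 78 (2016), 1866--1903.

\bibitem{Cov} J. Coville, Can a population survive in a shifting environment using non-local dispersion, arXiv:2012.09441.

\bibitem{DSZ} P. De Leenheer, W. Shen and A. Zhang, Persistence and extinction of nonlocal dispersal evolution equations in moving habitats, arXiv:1906.07881.

\bibitem{DHM} O. Diekmann, J. A. P. Heesterbeek and J. A. J. Metz, On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations, \emph{J. Math. Biol.} 28 (1990), 365--382.

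\bibitem{GGM} T. Giletti, L. Girardin and H. Matano, Spreading properties of the Fisher--KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, arXiv:2407.21549.

\bibitem{GL} L. Girardin and K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, \emph{Proc. Lond. Math. Soc.} 119 (2019), 1279--1335.

\bibitem{GBN} W. S. C. Gurney, S. P. Blythe and R. M. Nisbet, Nicholson's blowflies revisited, \emph{Nature} 287 (1980), 17--21.

\bibitem{HS} M. Holzer and A. Scheel, Accelerated fronts in a two-stage invasion process, \emph{SIAM J. Math. Anal.} 46 (2014), 397--427.

\bibitem{JLLT} B.-E. Jiang, K.-Y. Lam, W.-T. Li and W. Tao, A Hamilton--Jacobi approach to time-delayed nonlocal diffusion models in shifting habitats, arXiv:2607.26459.

\bibitem{King} J. F. C. Kingman, A convexity property of positive matrices, \emph{Quart. J. Math.} 12 (1961), 283--284.

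\bibitem{LNY} K.-Y. Lam, G. Nadin and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments II: Flux-limited solutions, arXiv:2410.14007.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X. Yu, Invasion fronts in shifting habitats and competition systems: A Hamilton--Jacobi approach and nonlocal effects, arXiv:2607.29001.

\bibitem{LY} K.-Y. Lam and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, \emph{J. Math. Pures Appl.} 167 (2022), 1--47.

\bibitem{LMS} M. A. Lewis, N. G. Marculis and Z. Shen, Integrodifference equations in the presence of climate change: persistence criterion, travelling waves and inside dynamics, \emph{J. Math. Biol.} 77 (2018), 1649--1687.

\bibitem{PL} A. B. Potapov and M. A. Lewis, Climate and competition: the effect of moving range boundaries on habitat invasibility, \emph{Bull. Math. Biol.} 66 (2004), 975--1008.

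\bibitem{Sch} K. W. Schaaf, Asymptotic behavior and traveling wave solutions for parabolic functional differential equations, \emph{Trans. Amer. Math. Soc.} 302 (1987), 587--615.

\bibitem{Schaefer} H. H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{YZ20} T. Yi and X.-Q. Zhao, Propagation dynamics for monotone evolution systems without spatial translation invariance, \emph{J. Funct. Anal.} 279 (2020), 108722.

\bibitem{YZ23} T. Yi and X.-Q. Zhao, Global dynamics of evolution systems with asymptotic annihilation, \emph{J. Dynam. Differential Equations} 35 (2023), 2693--2720.

\bibitem{ZK} Y. Zhou and M. Kot, Discrete-time growth-dispersal models with shifting species ranges, \emph{Theor. Ecol.} 4 (2011), 13--25.

\end{thebibliography}

\end{document}
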